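\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\s}{\sigma}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\frM}{\mathfrak{M}}
\newcommand{\frN}{\mathfrak{N}}
\newcommand{\ie}{\mathit{ie}}
\newcommand{\coeff}{\mathop{\mathrm{coeff}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
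\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}

\title[Moduli spaces of pairs at critical values]
{Hodge numbers of the moduli spaces of pairs at critical values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a smooth complex projective curve $X$ of genus $g\geq 2$. The moduli
space of pairs $(E,\phi)$, formed by a bundle of rank $n$ on $X$ and a
section, depends on a real parameter, and its Hodge numbers are known when
the parameter is not critical. We treat the critical values, where the space
is in general singular. For every rank and degree, and for both fixed and
varying determinant, we give a closed formula for the Hodge numbers of the
intersection cohomology. For rank $2$ and fixed determinant we also find all
the mixed Hodge numbers of the ordinary cohomology. Lastly, we compute the
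intersection Hodge polynomials of the moduli spaces of triples of arbitrary
type, for every parameter $\s>2g-2$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a smooth complex projective curve of genus $g\geq 2$. We
write $M(n,d)$ for the moduli space of polystable bundles of rank $n$ and
degree $d$, and $M(n,\Lambda)$ for the locus where the determinant is a given
$\Lambda\in\Jac^dX$. Earl and Kirwan \cite{EK} found their Hodge numbers in
the coprime case. For arbitrary $n$ and $d$, Mozgovoy and Reineke \cite{MR2}
found those of the intersection cohomology of $M(n,d)$.

For pairs $(E,\phi)$, with $\phi\in H^0(E)$, stability involves a real number
$\tau$ \cite{BD}. One obtains projective moduli spaces $\frM_\tau(n,d)$ and
$\frM_\tau(n,\Lambda)$, which for $n\geq2$ are empty unless $\tau$ lies in
$J=[d/n,\,d/(n-1)]$. They are smooth except at finitely many \emph{critical
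values} of $\tau$.

For non-critical $\tau$ the topology is well understood. Thaddeus \cite{Th}
obtained the Betti numbers of $\frM_\tau(2,\Lambda)$. Mu\~noz, Ortega and
V\'azquez-Gallo \cite[Theorem 1.1]{MOV} obtained the Hodge polynomials of
$\frM_\tau(2,d)$ and $\frM_\tau(2,\Lambda)$. Mu\~noz \cite{Mu} treated rank
$3$, and Mozgovoy and Reineke \cite{MR1} computed the motivic class of
$\frM_\tau(n,d)$ for all $n$. At a critical value one knows the class of the
\emph{stack} of semistable pairs \cite{MR1} and, in rank $2$, its Poincar\'e
series \cite{WW}. These differ from the invariants of the singular moduli
space.

Here we extend the theorem of \cite{MOV} to the critical values, in every
rank. The intersection cohomology of a projective variety $Y$ is pure. We
record its Hodge numbers in a polynomial $\ie(Y)(u,v)$, which is the usual
Hodge polynomial $e(Y)$ if $Y$ is smooth. Put $q=uv$ and
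\[
 Z(x)=\frac{(1+ux)^g(1+vx)^g}{(1-x)(1-qx)},\qquad
 b_r=\frac{(1+u)^g(1+v)^g}{q-1}\prod_{j=1}^{r-1}q^{j(1-g)}Z(q^j).
\]
The answer depends on the position of $\tau$ relative to one threshold. Set
\[
 \tau_0=\frac{2d-g+1}{2n-1},\qquad
 m(j)=\begin{cases}\lfloor j\tau\rfloor+1&\text{if }\tau\geq\tau_0,\\
 \lceil j\tau\rceil&\text{if }\tau<\tau_0.\end{cases}
\]
Let $A_0=C_0=1$. For $r>0$, summing over the ordered partitions
$r=r_1+\dots+r_k$ into positive integers, let
\begin{align*}
 A_r(x)&=\sum b_{r_1}\cdots b_{r_k}\,
 \frac{(q^{r_k+1}x)^{m(r)}}{1-q^{r_k+1}x}
 \prod_{j=1}^{k-1}\frac{q^{(r_j+r_{j+1})\,m(r_1+\dots+r_j)}}
 {1-q^{r_j+r_{j+1}}},\\
 C_r(x)&=\sum(-1)^k b_{r_1}\cdots b_{r_k}\,
 \frac{(q^{-r_k}x)^{m(r)}}{1-q^{-r_k}x}
 \prod_{j=1}^{k-1}\frac{q^{-(r_j+r_{j+1})\,m(r_1+\dots+r_j)}}
 {1-q^{-r_j-r_{j+1}}}.
\end{align*}

\begin{theorem}\label{thm:main}
Let $n\geq2$ and let $\tau$ be any interior point of $J$, critical or not.
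Then $\frM_\tau(n,d)$ and $\frM_\tau(n,\Lambda)$ have small resolutions, and
\begin{align*}
 \ie(\frM_\tau(n,d))&=q^{(g-1)\binom n2}\coeff_{x^0}\Bigg[\frac{Z(x)}{x^d}
 \sum_{r+s=n-1}q^{(1-g)r+(r-s)d}\,C_r(x)A_s(x)\Bigg],\\
 \ie(\frM_\tau(n,\Lambda))&=\frac{\ie(\frM_\tau(n,d))}{(1+u)^g(1+v)^g}.
\end{align*}
\end{theorem}

For $n=2$ and non-critical $\tau$ these are the two formulas of \cite{MOV}.
At the ends of $J$ the moduli space is $M(n,d)$ or $M(n-1,d)$. So, together
with \cite{MR2} and Remark \ref{rem:ends}, the theorem covers every value of
$\tau$.

The ordinary cohomology at a critical value is more delicate, since it need
not be pure. We determine it for rank $2$ and fixed determinant. Let $p_k$ be
the coefficient of $x^k$ in $(1-qx^2)(1+ux)^g(1+vx)^g$. For $h,j\geq0$ put
\begin{align*}
 \beta(h,j)&=\sum_{\nu=0}^{j}\min\{\nu+1,\,h+1,\,j-\nu+1\}\,q^\nu,\\
 \beta'(h,j)&=\sum_{\nu=0}^{j-2}\min\{\nu+1,\,h,\,j-\nu-1-\epsilon_\nu\}\,q^\nu,
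\end{align*}
where $\epsilon_\nu=1$ if $\nu>\max\{j/2,\,j-h\}$, and $\epsilon_\nu=0$
otherwise.

\begin{theorem}\label{thm:rank2}
Let $\tau$ be an integer with $d/2<\tau<d$, and put $i=d-\tau$. Then
$H^k=H^k(\frM_\tau(2,\Lambda))$ has only the weights $k-1$ and $k$, and
\begin{align*}
 \sum_{a,b}h^{a,b}(H^{a+b+1})\,u^av^b&=c(u,v),\\
 \sum_{a,b}h^{a,b}(H^{a+b})\,u^av^b&=e(\frM_{\tau+1/2}(2,\Lambda))
 -\frac{q-q^i}{1-q}\,\coeff_{x^i}Z(x)+c(u,v),
\end{align*}
where
\[
 c(u,v)=\sum_{k=1}^{\min\{g,i\}}p_k\left(\frac{q-q^k}{1-q}\,\beta(g-k,i-k)
 +q^{k+1}\beta'(g-k,i-k)\right).
\]
In particular, the cohomology is pure if and only if $\tau=d-1$.
\end{theorem}

Sections \ref{sec:ih} and \ref{sec:moduli} fix the notation on intersection
cohomology and on triples. Section \ref{sec:ext} produces the small
resolutions. Moving off a wall to obtain a small map is an idea found in Hu
\cite{Hu} and Reineke \cite{Re}, and our dimension estimate is modelled on
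that of Meinhardt and Reineke \cite{MeR}. Theorem \ref{thm:main} is deduced
in Section \ref{sec:pairs}, using \cite{MR1} for the non-critical values.
Section \ref{sec:rank2} proves Theorem \ref{thm:rank2}; its closest
antecedent is the computation of the Betti numbers of $M(2,\cO)$ in
\cite{CLM}. Section \ref{sec:triples} computes $\ie$ for triples of any type
and any $\s>2g-2$. We do not determine the ordinary Betti numbers at critical
values for $n\geq3$ or for varying determinant. Nor do we treat triples with
both ranks at least $2$ and $\s\leq 2g-2$.

\section{Intersection Hodge polynomials}\label{sec:ih}

Cohomology has rational coefficients. For a complex $K$ of mixed Hodge
modules \cite{Sa} on a variety $Y$, put
\[
 e(Y,K)=\sum_{k,a,b}(-1)^{k+a+b}\,h^{a,b}(H^k_c(Y,K))\,u^av^b .
\]
This is additive over partitions of $Y$ into locally closed subvarieties, and
$e(Y)=e(Y,\QQ)$ is the Hodge polynomial used in \cite{MOV}. For a quotient
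stack one sets $e([R/GL_N])=e(R)/e(GL_N)$.

We normalize the intersection complex $IC_Y$ to be $\QQ$, in degree $0$, on
the smooth locus, and define $\ie(Y)=e(Y,IC_Y)$. If $Y$ is projective, then
$IH^k(Y)$ is pure of weight $k$, so
$\ie(Y)=\sum h^{a,b}(IH^{a+b}(Y))u^av^b$.

In the next two lemmas, $p:\widetilde Y\to Y$ is a birational morphism of
irreducible projective varieties, with $\widetilde Y$ smooth. It is
\emph{small} if, for each $f>0$, the points whose fibre has dimension $f$
form a set of codimension greater than $2f$.

\begin{lemma}[\cite{GM,Sa}]\label{lem:small}
The Hodge structure $IH^k(Y)$ is a direct summand of $H^k(\widetilde Y)$. The
two are isomorphic if $p$ is small.
\end{lemma}

\begin{lemma}\label{lem:MV}
Suppose that $p$ is an isomorphism outside a closed subvariety $S\subset Y$,
and that $S$ and $\widetilde S=p^{-1}(S)$ have pure cohomology. Then $H^k(Y)$
has only the weights $k-1$ and $k$. The kernel of
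\[
 H^k(\widetilde Y)\oplus H^k(S)\longrightarrow H^k(\widetilde S)
\]
is $\mathrm{Gr}^W_kH^k(Y)$, and its cokernel is $W_kH^{k+1}(Y)$.
\end{lemma}

\begin{proof}
The displayed map is preceded by $H^k(Y)$ and followed by $H^{k+1}(Y)$ in the
Mayer--Vietoris sequence of $p$. This is an exact sequence of mixed Hodge
structures, and the displayed terms are pure of weight $k$.
\end{proof}

\section{Moduli spaces of triples and pairs}\label{sec:moduli}

We follow the conventions of \cite{BGPG,MOV}. A triple $T=(E_1,E_2,\phi)$ is
a map of vector bundles $\phi:E_2\to E_1$. Its type $t=(n_1,n_2,d_1,d_2)$
lists the ranks and degrees, and its slope is
\[
 \mu_\s(T)=\frac{d_1+d_2+\s n_2}{n_1+n_2}.
\]
The $\s$-semistable triples of a given slope form an abelian category, whose
simple objects are the $\s$-stable ones. Those of type $t$ form a stack
$\frN_\s(t)$. By the GIT construction \cite{Sch}, it is a quotient stack by a
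reductive group, with projective good quotient $\cN_\s(t)$. The points of
$\cN_\s(t)$ are the polystable triples, and $\cN^s_\s(t)$ denotes the stable
locus.

We regard a bundle $F$ as the triple $(F,0,0)$. We regard a pair of rank $n$
and degree $d$ as a triple $(E,\cO,\phi)$, with $\s=(n+1)\tau-d$, so that its
slope is $\tau$. Then
\[
 \cN_\s(n,1,d,0)\cong\frM_\tau(n,d)\times\Jac^0X.
\]
A polystable pair has the form
\begin{equation}\label{eqn:poly}
 P\oplus F_1\oplus\dots\oplus F_l,
\end{equation}
with $P$ a stable pair and the $F_j$ stable bundles of slope $\tau$. One has
$P=(0,\cO,0)$ for $\tau=d/n$, and $P=(\cO,\cO,1)$ for $\tau=d/(n-1)>0$. If
$\tau>d/n$, then $(0,\cO,0)$ has slope $\s>\tau$, so every semistable pair of
slope $\tau$ has a non-zero section.

Write $\tau^\pm=\tau\pm\varepsilon$, with $\varepsilon>0$ small. A pair is
$\tau^+$-stable if and only if it is $\tau$-semistable and no quotient triple
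is a bundle of slope $\tau$. It is $\tau^-$-stable if and only if it is
$\tau$-semistable and no subtriple is a bundle of slope $\tau$.

From now on $n\geq2$, and $\frM_\tau$ stands for either $\frM_\tau(n,d)$ or
$\frM_\tau(n,\Lambda)$. Let $\cP_\tau\subset\frN_\s(n,1,d,0)$ be the
corresponding closed substack. There are morphisms
\[
 p^\pm:\frM_{\tau^\pm}\longrightarrow\frM_\tau ,
\]
which send a pair to the sum of its Jordan--H\"older factors. They are
isomorphisms over the stable locus.

\begin{lemma}\label{lem:irr}
For $\tau>d/n$ the stack $\cP_\tau$ is smooth, and it is irreducible if
non-empty. The determinant $\cP_\tau(n,d)\to\Jac^dX$ is a smooth morphism.
\end{lemma}

\begin{proof}
A pair with $\phi\neq0$ is an extension $0\to\cO\to E\to Q\to0$, where $Q$ is
a coherent sheaf of rank $n-1>0$ and $\det Q=\det E$. Up to a factor $B\CC^*$,
such pairs form an open substack of a vector bundle stack over the stack of
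sheaves $Q$. The latter is smooth and irreducible. Its determinant map is
smooth, because it is equivariant for tensoring by $\Jac^0X$. In each fibre
the vector bundles are dense, and they form an irreducible stack.
\end{proof}

\section{Extensions of triples}\label{sec:ext}

To two triples one attaches groups $\HH^0=\Hom(T'',T')$,
$\HH^1=\Ext^1(T'',T')$ and $\HH^2$ \cite[\S3]{BGPG}. Their Euler
characteristic is
\begin{equation}\label{eqn:chi}
 \chi(T'',T')=\chi(E_1''^*\otimes E_1')+\chi(E_2''^*\otimes E_2')
 -\chi(E_2''^*\otimes E_1'),
\end{equation}
a bilinear function of the types. Serre duality gives
\begin{equation}\label{eqn:H2}
 (\HH^2)^*=\Hom(\coker\phi',\ \ker\phi''\otimes K_X).
\end{equation}
In particular $\HH^2=0$ if $T''$ is a bundle or a pair with non-zero section.
Where $\HH^2$ vanishes, the extensions $0\to T'\to T\to T''\to0$ form a vector
bundle stack of rank $-\chi(T'',T')$. If it vanishes for $T'=T''=T$, then the
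stack of triples is smooth at $T$, of dimension $-\chi(T,T)$.

Put $g_0=g$ for varying determinant and $g_0=2g$ for fixed determinant. For
$\tau>d/n$, the stable locus of $\frM_\tau$ thus has dimension
\[
 N=1-\chi(T,T)-g_0,
\]
and $\dim\cP_\tau=N-1$.

Let $F$ be a bundle of rank $r$ and slope $\tau$, with $0<r<n$. Let $P$ be a
pair of rank $n-r$ and degree $d-r\tau$. By \eqref{eqn:chi} and
Riemann--Roch,
\begin{equation}\label{eqn:PF}
 \begin{aligned}
 -\chi(F,P)&=r\big(n\tau-d+(n-r)(g-1)\big),\\
 -\chi(P,F)&=r\big(d-(n-1)\tau+(n-r-1)(g-1)\big).
 \end{aligned}
\end{equation}
Subtracting, we find that the sign of the difference is independent of $r$:
\begin{equation}\label{eqn:sign}
 \chi(P,F)-\chi(F,P)=r(2n-1)(\tau-\tau_0).
\end{equation}

\subsection*{The fibres of the flips}
Assume that $\tau$ is an interior point of $J$.

\begin{lemma}\label{lem:dense}
The stable locus is dense in $\frM_\tau$. Hence $p^+$ and $p^-$ are
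resolutions of singularities.
\end{lemma}

\begin{proof}
A strictly semistable pair is an extension $0\to T'\to T\to T''\to0$, in which
one end is a semistable pair $P$ and the other a semistable bundle $F$ as
above. Fixing the determinant of $T$ imposes $g$ conditions on $F$. So the
stack of these extensions has dimension
\[
 -\chi(T',T')-\chi(T'',T'')-\chi(T'',T')-g_0=N-1+\chi(T',T'').
\]
It maps representably to $\cP_\tau$, and $\chi(T',T'')<0$ by \eqref{eqn:PF}.
Now apply Lemma \ref{lem:irr}.
\end{proof}

\begin{proposition}\label{prop:small}
The map $p^+$ is small if $\tau\geq\tau_0$, and $p^-$ is small if
$\tau\leq\tau_0$.
\end{proposition}

\begin{proof}
Take a point \eqref{eqn:poly} with $l\geq1$, and let $f$ be the dimension of
the fibre of $p^\pm$ over it. Every pair in the fibre has a filtration whose
successive quotients $S_1,\dots,S_{l+1}$ are the summands in some order. For
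$p^+$ the pair $P$ must come last, and for $p^-$ it must come first.

Fix such an order. All the groups $\HH^2$ vanish, so the filtered triples
with these quotients form a tower of vector bundle stacks over
$(B\CC^*)^{l+1}$. Its dimension is $-(l+1)-\sum_{j<k}\chi(S_k,S_j)$. The
automorphism group of a $\tau^\pm$-stable pair is $\CC^*$. Therefore, for one
of the finitely many permitted orders,
\[
 f\leq-l-\sum_{j<k}\chi(S_k,S_j).
\]

Let $\Sigma$ be the locus of polystable pairs whose stable summands have the
same types as the $S_j$. Then
\[
 \dim\Sigma=\sum_j\big(1-\chi(S_j,S_j)\big)-g_0.
\]
Using $\chi(T,T)=\sum_{j,k}\chi(S_j,S_k)$, we obtain
\[
 \dim\Sigma+2f\leq N-l+\sum_{j<k}\big(\chi(S_j,S_k)-\chi(S_k,S_j)\big).
\]
The form $\chi$ is symmetric on bundles of equal slope, so only the terms
involving $P$ contribute to the sum. Apply \eqref{eqn:sign} to
$F=\bigoplus F_j$. The sum equals $-r(2n-1)(\tau-\tau_0)$ when $P$ is last,
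and $r(2n-1)(\tau-\tau_0)$ when $P$ is first. Under either hypothesis of the
statement, it follows that $\dim\Sigma+2f\leq N-l<N$.
\end{proof}

\begin{corollary}
Let $\tau,\tau'$ be interior points of $J$ with $\tau_0\leq\tau\leq\tau'$ or
$\tau'\leq\tau\leq\tau_0$. Then the Hodge structure $IH^k(\frM_{\tau'})$ is a
direct summand of $IH^k(\frM_\tau)$. In particular, each intersection Hodge
number is a unimodal function of $\tau$ on the interior of $J$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:small}, the intersection cohomology at a critical value is
a summand of the cohomology on either side. It is the whole cohomology on the
side away from $\tau_0$, and on both sides if the critical value is $\tau_0$.
\end{proof}

\section{Intersection Hodge polynomials of the moduli spaces of pairs}
\label{sec:pairs}

Call $\tau>d/n$ \emph{generic} if $j\tau\notin\ZZ$ for $0<j<n$. Such values
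are not critical, and for them the two definitions of $m(j)$ agree.

\begin{proposition}[{\cite[Theorem 1.1 and \S6]{MR1}}]\label{prop:MR}
Let $\tau$ be generic. Write $C_r(x)=\sum c_{r,d'}(q^{-r}x)^{d'}$ and
$A_s(x)=\sum a_{s,d''}(q^{s+1}x)^{d''}$. Then
\[
 e(\frM_\tau(n,d))=q^{(g-1)\binom n2}\sum e(\Sym^kX)\,c_{r,d'}\,a_{s,d''}\,
 q^{(1-g+k)r-sk+(r+1)d''-sd'},
\]
where the sum is over $r+s=n-1$ and $k+d'+d''=d$.
\end{proposition}

The coefficients are denoted by $c^{>\tau}_{(r,d')}$ and
$a^{\geq\tau}_{(s,d'')}$ in \cite{MR1}. We also need the case of fixed
determinant.

\begin{proposition}\label{prop:det}
For generic $\tau$ we have
$e(\frM_\tau(n,d))=e(\Jac X)\,e(\frM_\tau(n,\Lambda))$.
\end{proposition}

\begin{proof}
Let $\cM(r,k)$ be the stack of semistable bundles of rank $r>0$ and degree
$k$, and let $\cM(r,L)$ be a fibre of $\det:\cM(r,k)\to\Jac^kX$. This
fibration becomes trivial on an \'etale cover whose group is the $r$-torsion
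of $\Jac^0X$, acting on $\cM(r,L)$ by tensor product. By Atiyah and Bott
\cite{AB}, $H^*(\cM(r,L))$ is generated by the K\"unneth components of the
Chern classes of the universal bundle. So the group acts trivially on it and,
by duality, on $H^*_c(\cM(r,L))$. Hence, for any morphism $B\to\Jac^kX$,
\begin{equation}\label{eqn:fibre}
 e\big(B\times_{\Jac^kX}\cM(r,k)\big)=e(B)\,e(\cM(r,L))
 =\frac{e(B\times\cM(r,k))}{e(\Jac X)}.
\end{equation}

Now take any $\tau>d/n$. A $\tau$-semistable pair has a unique maximal
quotient which is a bundle of slope $\tau$, and the kernel is
$\tau^+$-stable. Likewise it has a unique maximal subbundle of slope $\tau$,
and the quotient is $\tau^-$-stable (compare \cite[\S4]{MR1}). For each sign,
this stratifies $\cP_\tau(n,d)$ by vector bundle stacks over
\[
 \cP_{\tau^\pm}(n-r,d-r\tau)\times\cM(r,r\tau),\qquad
 0\leq r<n,\quad r\tau\in\ZZ .
\]
The stratum with $r=0$ is $\cP_{\tau^\pm}(n,d)$. For $r>0$, fixing the
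determinant divides the Hodge polynomial of the stratum by $e(\Jac X)$, by
\eqref{eqn:fibre}. Since $e(\frM_{\tau^\pm})=(q-1)e(\cP_{\tau^\pm})$, fixing
the determinant therefore divides $e(\frM_{\tau^-})-e(\frM_{\tau^+})$ by
$e(\Jac X)$. Both moduli spaces are empty for $\tau>d/(n-1)$. The result
follows by descending through finitely many non-generic values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\tau'=\tau^+$ if $\tau\geq\tau_0$, and $\tau'=\tau^-$ otherwise. Then
$\tau'$ is generic, and $m(j)=\lceil j\tau'\rceil$ for $0<j<n$. By Lemma
\ref{lem:dense} and Proposition \ref{prop:small}, $\frM_{\tau'}\to\frM_\tau$
is a small resolution. So $\ie(\frM_\tau)=e(\frM_{\tau'})$.

Apply Proposition \ref{prop:MR} to $\tau'$. After substituting $k=d-d'-d''$,
the exponent of $q$ inside the sum becomes
\[
 (1-g)r+(r-s)d-rd'+(s+1)d''.
\]
As $Z(x)=\sum_k e(\Sym^kX)x^k$, this gives the first formula. The second
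follows from Proposition \ref{prop:det}.
\end{proof}

\section{Hodge numbers of the singular moduli spaces of rank $2$}
\label{sec:rank2}

Let $\tau$ and $i=d-\tau$ be as in Theorem \ref{thm:rank2}, so that
$\tau>i\geq1$. We apply Lemma \ref{lem:MV} to
\[
 p^+:\widetilde Y=\frM_{\tau+1/2}(2,\Lambda)\longrightarrow
 Y=\frM_\tau(2,\Lambda).
\]
The strictly polystable pairs are the sums $(\cO(D),1)\oplus\Lambda(-D)$, for
$D$ in $S=\Sym^iX$. Their preimage $\widetilde S$ is the projectivization of a
bundle $W$ of rank $i$ on $S$, with fibres
$\Ext^1((\cO(D),1),\Lambda(-D))$. If $\cD\subset X\times S$ is the universal
divisor, then the universal bundle restricts on $X\times\widetilde S$ to an
extension
\begin{equation}\label{eqn:univ}
 0\to\Lambda(-\cD)\otimes\cO_{\widetilde S}(1)\to\mathcal E\to\cO(\cD)\to0 ;
\end{equation}
see \cite[Theorem 4.8 and Lemma 6.1]{MOV}.

We recall the cohomology of $S$ from \cite{Ma}. Write
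$[\cD]=\eta+\gamma+i\omega$, where $\eta\in H^2(S)$,
$\gamma\in H^1(X)\otimes H^1(S)$, and $\omega$ is the class of a point of $X$.
The components of $\gamma$ form a symplectic basis $\xi_1,\dots,\xi_{2g}$ of
$H^1(S)$, and $\gamma^2=-2\theta\omega$ with
$\theta=\sum_{a=1}^g\xi_a\xi_{a+g}$. Let $V_k\subset\bigwedge^kH^1(S)$ be the
primitive part, for $0\leq k\leq g$. Its Hodge polynomial is $p_k$.

Grade $\QQ[\eta,\theta]$ by giving both variables degree $1$. For $h,j\geq0$,
consider the linear form which vanishes outside degree $j$ and satisfies
\begin{equation}\label{eqn:form}
 \eta^{j-b}\theta^b\longmapsto h(h-1)\cdots(h-b+1).
\end{equation}
Let $I(h,j)$ be the largest ideal in its kernel, and put
$B(h,j)=\QQ[\eta,\theta]/I(h,j)$. Then
\begin{equation}\label{eqn:sym}
 H^*(S)=\bigoplus_{k=0}^{\min\{g,i\}}V_k\otimes B(g-k,i-k).
\end{equation}
Indeed, $H^*(S)$ is generated by $\eta$ and the $\xi_a$. The Poincar\'e
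pairing is $Sp(2g)$-invariant, and the $V_k$ are distinct self-dual
irreducible representations. Moreover
$\int_S\eta^{i-|A|}\prod_{a\in A}\xi_a\xi_{a+g}=1$ for
$A\subset\{1,\dots,g\}$ with $|A|\leq i$. So integration against
$\prod_{a\leq k}\xi_a\xi_{a+g}$ is the form \eqref{eqn:form} for
$(h,j)=(g-k,i-k)$, and \eqref{eqn:sym} follows from Poincar\'e duality.

Put $z=2\eta-c_1(\cO_{\widetilde S}(1))$. By Grothendieck--Riemann--Roch, the
Chern classes of $W$ are polynomials in $\eta$ and $\theta$. Hence
\begin{equation}\label{eqn:rho}
 H^*(\widetilde S)=H^*(S)[z]/(\rho),
\end{equation}
where $\rho\in\QQ[\eta,\theta,z]$ is homogeneous of degree $i$.

\begin{lemma}\label{lem:image}
The image of $H^*(\widetilde Y)\to H^*(\widetilde S)$ is the subring generated
by
\begin{equation}\label{eqn:gens}
 \eta-\tfrac12z,\qquad\theta+\tfrac14(\tau-i)z,\qquad z^2,\qquad
 z\xi_1,\dots,z\xi_{2g}.
\end{equation}
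\end{lemma}

\begin{proof}
We first check that $H^*(\widetilde Y)$ is generated by the K\"unneth
components of the Chern classes of $\mathcal E$ (compare \cite{WW}), using
Beauville's method \cite{Be}. Let
$\cN=\frM_{\tau+1/2}(2,d)\times\Jac^0X$, a fine moduli space of triples.
Since $\HH^2=0$, the groups $\HH^0$ and $\HH^1$ over $\cN\times\cN$ are the
kernels and cokernels of a map of vector bundles $U_0\to U_1$. This map fails
to be injective exactly on the diagonal, which has the expected codimension
$1-\chi(T,T)$. By the Porteous formula, a positive multiple of the diagonal is
a Chern class of $U_1-U_0$. Grothendieck--Riemann--Roch expresses it through
the K\"unneth components of the Chern classes of the universal triple. So
these generate $H^*(\cN)$, and the claim holds for $\frM_{\tau+1/2}(2,d)$.

The determinant on the latter space is smooth and projective, with fibre
$\widetilde Y$. By Deligne's theorems its Leray spectral sequence degenerates
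and its monodromy is semisimple. A non-trivial character of $\pi_1(\Jac X)$
has no cohomology, so Proposition \ref{prop:det} forces the monodromy to be
trivial. Thus restriction to $\widetilde Y$ is surjective, and the claim
follows.

By \eqref{eqn:univ}, the Chern roots of $\mathcal E$ on $X\times\widetilde S$
are $\eta+\gamma+i\omega$ and $\eta-z-\gamma+\tau\omega$. Therefore
\[
 c_1=2\eta-z+d\omega,\qquad
 c_1^2-4c_2=z^2+4z\gamma-\big(8\theta+2(\tau-i)z\big)\omega .
\]
Taking K\"unneth components gives \eqref{eqn:gens}.
\end{proof}

The quotient by this subring is governed by the derivatives of the ideals
$I(h,j)$.

\begin{lemma}\label{lem:hilbert}
Let $I=I(h,j)$ and $B=B(h,j)$, and let
$\partial=\partial_\eta+\kappa\,\partial_\theta$ with $\kappa<0$. Then $B$ has
Hilbert series $\beta(h,j)$, and its quotient $B/\partial I$ by the image of
$\partial I$ has Hilbert series $\beta'(h,j)$.
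\end{lemma}

\begin{proof}
To a form $f$ of degree $\nu$ attach the polynomial $\hat f(s)$ obtained by
replacing $\eta^{\nu-b}\theta^b$ with $s(s-1)\cdots(s-b+1)$. This identifies
the forms of degree $\nu$ with the polynomials of degree at most $\nu$. We
have $\widehat{\eta f}=\hat f$ and $\widehat{\theta f}(s)=s\hat f(s-1)$, and
\eqref{eqn:form} is evaluation at $h$. Consequently $f\in I$ if and only if
$\hat f$ vanishes on
\[
 \Sigma_\nu=\{s\in\ZZ:\ \max\{0,\,h-j+\nu\}\leq s\leq h\}.
\]
So $B_\nu$ embeds in the space of functions on $\Sigma_\nu$, and it has
dimension $\min\{\nu+1,|\Sigma_\nu|\}$. This is the first assertion.

Fix $0\leq\nu\leq j$, and put $\ell=h-j+\nu$ and $\lambda=\dim I_{\nu+1}$. For
$f$ of degree $\nu+1$, one checks on monomials that
\[
 \widehat{\partial f}(s)=\kappa\hat f(s+1)+(\nu+1-s-\kappa)\hat f(s)
 +s\hat f(s-1).
\]
If $f\in I$, then the restriction of $\widehat{\partial f}$ to $\Sigma_\nu$
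depends only on the values of $\hat f$ on
\[
 \Delta=\{\ell-1,\ \ell,\ h+1\}\cap\ZZ_{\geq0}.
\]
Thus $\partial:I_{\nu+1}\to B_\nu$ factors as
$I_{\nu+1}\to\QQ^\Delta\to\QQ^{\Sigma_\nu}$. The first arrow has maximal rank
by interpolation, since $\Delta$ is disjoint from $\Sigma_{\nu+1}$. The second
acts on delta functions by
\[
 \delta_{\ell-1}\mapsto\ell\,\delta_\ell,\qquad
 \delta_\ell\mapsto(\nu+1-\ell-\kappa)\delta_\ell+(\ell+1)\delta_{\ell+1},
 \qquad\delta_{h+1}\mapsto\kappa\,\delta_h,
\]
where the term $\delta_{\ell+1}$ is omitted if $\ell=h$. It also has maximal
rank; for $\ell=0$ this uses $\nu+1-\kappa\neq0$.

We claim that the composite has rank
\begin{equation}\label{eqn:rank}
 \min\{\lambda,\ |\Delta|,\ |\Sigma_\nu|\}.
\end{equation}
This is clear if the first arrow is onto or the second is injective.
Otherwise both $\lambda$ and $|\Sigma_\nu|$ are less than $|\Delta|\leq3$.
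Then $\ell\geq0$, $j-\nu+1\leq2$ and $\lambda=2\nu+2-j\leq2$. So $(j,\nu)$ is
$(0,0)$, $(1,0)$ or $(2,1)$. In the first case $\partial$ maps onto $B_0$, as
required. In the other two cases $I_\nu=0$, and the kernel of $\partial$ in
degree $\nu+1=j$ is spanned by $(\theta-\kappa\eta)^j$. The form
\eqref{eqn:form} is positive on this element, because $\kappa<0$. So the
element is not in $I$, and the rank is $\lambda$. This proves the claim.

Finally, subtract \eqref{eqn:rank} from $\dim B_\nu$. If $\ell<0$, then
$|\Delta|=1$ and $\lambda=\max\{0,\nu+1-h\}$, and the result is
$\min\{\nu+1,h\}$. If $\ell\geq0$, then $|\Sigma_\nu|=j-\nu+1$ and
$\lambda=\max\{0,2\nu+2-j\}$. The result is then
\begin{itemize}
\item $\nu+1$, if $2\nu+2\leq j$;
\item $\max\{0,j-\nu-2\}$, if $2\nu>j$ and $\ell>0$;
\item $\max\{0,j-\nu-1\}$, in the remaining cases.
\end{itemize}
These are the coefficients of $\beta'(h,j)$.
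\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank2}]
Let $R$ be the subring of the polynomial ring $H^*(S)[z]$ generated by
\eqref{eqn:gens}, and call the first two generators $\eta'$ and $\theta'$. The
algebra generated by the $z\xi_a$ is $\sum_kz^kV_k\,\QQ[z^2\theta]$. Since
$z^2\theta'-z^2\theta=\frac14(\tau-i)z^3$ and $\tau\neq i$, we get
\[
 R=\sum_kz^kV_k\,\QQ[\eta',\theta',z^2,z^3]
 =\sum_kz^kV_k\big(\QQ[\eta',\theta']+z^2\QQ[\eta,\theta,z]\big).
\]
Take $\kappa=-(\tau-i)/2<0$. For every polynomial $f$,
\[
 f(\eta',\theta')\equiv f(\eta,\theta)-\tfrac12z\,\partial f(\eta,\theta)
 \pmod{z^2}.
\]

By \eqref{eqn:sym}, we may write
\[
 H^*(S)[z]\big/\big(R+H^*(S)\big)=\bigoplus_kV_k\otimes N_k .
\]
With $B=B(g-k,i-k)$ and $I=I(g-k,i-k)$, the space $N_k$ is the quotient of
$B[z]/(z^{k+2})$ by $B$ and by all the elements
$z^k(f-\frac12z\,\partial f)$. As $\partial$ maps $\QQ[\eta,\theta]$ onto
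itself, $N_0=0$. For $k\geq1$, these elements project onto $z^kB$, and those
with zero projection are the ones with $f\in I$. Hence
\[
 N_k\cong zB\oplus\dots\oplus z^{k-1}B\oplus z^{k+1}(B/\partial I).
\]

By Lemma \ref{lem:hilbert}, each $N_k$ vanishes in degrees $\geq i$. So the
ideal $(\rho)$ of \eqref{eqn:rho} is contained in $R+H^*(S)$. By Lemma
\ref{lem:image}, the cokernel in Lemma \ref{lem:MV} is therefore
$\bigoplus_kV_k\otimes N_k$. The classes $\eta,\theta,z$ have type $(1,1)$, so
its Hodge polynomial is $c(u,v)$. The kernel then has Hodge polynomial
\[
 e(\widetilde Y)+e(S)-e(\widetilde S)+c(u,v),
\]
and $e(\widetilde S)=(1+q+\dots+q^{i-1})e(S)$. This proves both formulas. For
$i=1$ we have $c=0$, while for $i\geq2$ the term $k=2$ is non-zero.
\end{proof}

\section{Intersection Hodge polynomials of the moduli spaces of triples}
\label{sec:triples}

By tensoring and duality, Theorem \ref{thm:main} covers triples of ranks
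$(n,1)$ and $(1,n)$. When both ranks exceed one, several summands can have
$E_2\neq0$, and the sign argument of Proposition \ref{prop:small} is not
available. We compute the stalks of the intersection complex instead, by
reducing to the points whose stable summands are distinct. For bundles, where
$\chi$ is symmetric, the special role of these points appears in \cite{FST}.

\begin{lemma}\label{lem:good}
Let a reductive group $G$ act on a smooth variety $R$, with good quotient $Y$.
Let $K$ be the derived direct image of $\QQ$ under $[R/G]\to Y$. For $y\in Y$,
let $G_y$ be the stabilizer of a point of the closed orbit over $y$, and let
$W_y$ be the slice representation.
\begin{enumerate}
\item The stalk $\cH^*(K)_y$ is $H^*(BG_y)$, and $IC_Y$ is a direct summand of
$K$.
\item The sheaf $\cH^*(IC_Y)$ is canonically a subquotient of $\cH^*(K)$. The
resulting subquotient of $H^*(BG_y)$ depends only on $W_y$ up to trivial
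summands.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $y$ the map is \'etale locally $[W_y/G_y]\to W_y/\!\!/G_y$ \cite{Lu}.
Contracting $W_y$ to the origin gives the stalk. By \cite[Theorem 1.1]{Ki},
$K$ is a pure complex of Hodge modules, hence a sum of shifted intersection
complexes (see also \cite{Wo}). As $\cH^0(K)=\QQ$, on each component of $Y$
the complex $IC_Y$ is, up to shift, the summand with full support of
${}^p\cH^{\dim Y}(K)$. The perverse filtration and the decomposition by
supports are canonical. They commute with \'etale base change and, up to
shift, with products by a smooth variety. This gives (2).
\end{proof}

Let $A=(a_{jk})_{j\neq k}$ be non-negative integers, with $1\leq j,k\leq l$.
Let $(\CC^*)^l$ act on $W_A=\bigoplus\CC^{a_{jk}}$, by the character $z_k/z_j$
on the summand $(j,k)$. The quotient $Y_A$ is an affine toric cone. By Lemma
\ref{lem:good}, $Q_A=IH^*(Y_A)$ is a subquotient of
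\[
 H^*(B(\CC^*)^l)=\QQ[x_1,\dots,x_l].
\]
A permutation $w$ preserving $A$ acts on $Y_A$, and it acts on $Q_A$ by
permuting the variables. Put
\[
 P_{A,w}(q)=\sum_k\mathrm{tr}\big(w\mid IH^{2k}(Y_A)\big)\,q^k.
\]

These polynomials are computed by an equivariant form of Stanley's recursion
\cite{St}. Consider the sets $F$ of arrows $(j,k)$, with $a_{jk}>0$, which are
unions of oriented cycles. Let $\Pi(F)$ be the set of connected components of
the graph $F$ on $\{1,\dots,l\}$. Let $A/F$ be the array on $\Pi(F)$ obtained
by adding entries. For a set $\Pi$ on which $w$ acts, write
$[\Pi]=\prod_o(q^{|o|}-1)$, the product being over the orbits.

\begin{lemma}\label{lem:toric}
If $Y_A$ is a point, then $P_{A,w}=1$. Otherwise $P_{A,w}$ is determined by
the bound $\deg P_{A,w}<\frac12\dim Y_A$ and the identity
\[
 q^{\dim Y_A}P_{A,w}(q^{-1})=\sum_{wF=F}\frac{[\Pi(F)]}{[\Pi(\emptyset)]}
 \prod_{o\in F/w}\big(q^{|o|a_o}-1\big)\ P_{A/F,w}(q),
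\]
where $a_o$ is the common value of $a_{jk}$ on the orbit $o$.
\end{lemma}

\begin{proof}
A vector of $W_A$ has closed orbit exactly when its support is a union $F$ of
oriented cycles. The vectors with support $F$ form
$\prod_F(\CC^{a_{jk}}-0)$. Their stabilizer is $(\CC^*)^{\Pi(F)}$, and their
slice is $W_{A/F}$ plus a trivial summand. They form a principal bundle, under
the quotient torus, over a stratum of $Y_A$. On this stratum $\cH^*(IC)$ is
constant with stalk $Q_{A/F}$, by Lemma \ref{lem:good}. So the right-hand side
is the graded trace of $w$ on $IH^*_c(Y_A)$. By Poincar\'e duality, so is the
left-hand side.

The degree bound is the support condition at the vertex. The term
$F=\emptyset$ is $P_{A,w}(q)$, and the other terms involve smaller arrays.
Comparing the terms of degree less than $\frac12\dim Y_A$ therefore determines
$P_{A,w}$.
\end{proof}

Fix $\s>2g-2$ and a slope $\mu$. Let $\Gamma$ be the set of types of non-zero
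$\s$-semistable triples of slope $\mu$. It has finitely many elements of each
rank \cite[Proposition 3.6]{MOV}. For such triples, the quotient bundles of
$\coker\phi'$ have slope $\geq\mu$, and the subbundles of
$\ker\phi''\otimes K_X$ have slope $\leq\mu-\s+2g-2<\mu$. So \eqref{eqn:H2}
vanishes, and $\frN_\s(t)$ is smooth for $t\in\Gamma$. Put
\[
 h_t=q^{-\chi(t,t)}\,e(\frN_\s(t))(u^{-1},v^{-1}).
\]
These rational functions are known: they are computed by the wall-crossing
recursion of Garc\'{\i}a-Prada and Heinloth \cite[\S5]{GPH}. We write
$\psi_kf(u,v)=f(-(-u)^k,-(-v)^k)$.

\begin{theorem}\label{thm:triples}
Let $\s>2g-2$, critical or not. The polynomials $s_t=e(\cN^s_\s(t))$ are
determined by
\begin{equation}\label{eqn:exp}
 1+\sum_{t\in\Gamma}h_t\,y^t=\exp\Bigg(\sum_{t\in\Gamma}\sum_{k\geq1}
 \frac{\psi_k(s_t)\,y^{kt}}{k(1-q^k)}\Bigg).
\end{equation}
For every $t\in\Gamma$,
\begin{equation}\label{eqn:triples}
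 \ie(\cN_\s(t))=\sum_{l\geq1}\frac1{l!}\sum_{t_1+\dots+t_l=t}\ \sum_w
 P_{A,w}(q)\prod_o\psi_{|o|}(s_{t_o}).
\end{equation}
Here the $t_j\in\Gamma$ are types of stable triples, and
$a_{jk}=-\chi(t_j,t_k)$. The permutation $w$ runs over those fixing
$(t_1,\dots,t_l)$. The product is over the cycles $o$ of $w$, and $t_o$ is the
common type on $o$.
\end{theorem}

Identity \eqref{eqn:exp} is an analogue of Mozgovoy's formula \cite{Mo} for
stable bundles.

\begin{proof}
Fix $(t_1,\dots,t_l)$, and let $G$ be the group of permutations fixing it. The
direct sum map $\prod\cN_\s(t_j)\to\cN_\s(t)$ is finite. Counting stable
summands shows that the open set $\widetilde U=\prod\cN^s_\s(t_j)$ is the full
preimage of its image $U$. So $U$ is locally closed, and
$f:\widetilde U\to U$ is finite, with the $G$-orbits as fibres. As the
unordered collection of types varies, the sets $U$ partition $\cN_\s(t)$. For a
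graded representation $V$ of $G$, put
\[
 \Phi(V)=(f_*\QQ\otimes V)^G.
\]

Let $K$ be the complex of Lemma \ref{lem:good} for $\frN_\s(t)$. The product
of the stacks of stable triples is a $(\CC^*)^l$-gerbe over $\widetilde U$.
Pulling back to it by direct sum gives a map
\begin{equation}\label{eqn:K}
 \cH^*(K)|_U\longrightarrow\Phi(\QQ[x_1,\dots,x_l]).
\end{equation}
At a polystable triple $T$, the group $\Aut T$ is a product of general linear
groups with maximal torus $(\CC^*)^l$. Its Weyl group is the stabilizer in $G$
of a point of $f^{-1}(T)$. On stalks, \eqref{eqn:K} is the restriction from
$H^*(B\Aut T)$ to the Weyl invariants in $\QQ[x_1,\dots,x_l]$. So
\eqref{eqn:K} is an isomorphism.

We claim that
\begin{equation}\label{eqn:IC}
 \cH^*(IC)|_U\cong\Phi(Q_A).
\end{equation}
Let $\iota:U^\circ\to U$ be the open set where the summands are pairwise
non-isomorphic. There the slice $\Ext^1(T,T)$ is $W_A$ plus a trivial summand.
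So \eqref{eqn:IC} holds on $U^\circ$, by \eqref{eqn:K} and Lemma
\ref{lem:good}(2). The set $f^{-1}(U^\circ)$ is dense in the smooth variety
$\widetilde U$, since each summand can be twisted by a general line bundle of
degree $0$. Hence $\Phi(V)\to\iota_*\iota^*\Phi(V)$ is an isomorphism for
every $V$, where $\iota_*$ is the underived direct image. This property passes
to direct summands. By \eqref{eqn:K} and Lemma \ref{lem:good}(1), it therefore
holds for $\cH^*(IC)|_U$. So the isomorphism on $U^\circ$ extends to $U$.

The stalks of $K$ and of $IC$ vanish in odd degree, and have type $(k,k)$ in
degree $2k$. A variation of Hodge structure of a single type is determined by
its local system. Thus \eqref{eqn:K} and \eqref{eqn:IC} determine the
contributions of $U$ to $e(\cN_\s(t),K)$ and to $\ie(\cN_\s(t))$. We have
$H^*_c(U,\Phi(V))=(H^*_c(\widetilde U)\otimes V)^G$. By the K\"unneth formula,
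the contribution of $\Phi(V)$ is
\[
 \frac1{|G|}\sum_{w\in G}\Big(\sum_k\mathrm{tr}(w\mid V^{2k})\,q^k\Big)
 \prod_o\psi_{|o|}(s_{t_o}).
\]

Each unordered collection has $l!/|G|$ orderings. Taking $V=Q_A$ and summing
over $U$ gives \eqref{eqn:triples}. For $V=\QQ[x_1,\dots,x_l]$ the graded
trace is $\prod_o(1-q^{|o|})^{-1}$. By the exponential formula for
permutations, $e(\cN_\s(t),K)$ is then the coefficient of $y^t$ on the right
of \eqref{eqn:exp}. Finally $\cN_\s(t)$ is projective, so
$H^*_c(\cN_\s(t),K)=H^*(\frN_\s(t))$. Poincar\'e duality on the smooth stack
gives $e(\cN_\s(t),K)=h_t$.
\end{proof}

\begin{remark}\label{rem:ends}
The case $t=(n,0,d,0)$ of Theorem \ref{thm:triples} gives another expression
for the polynomial $\ie(M(n,d))$ of \cite{MR2}. For fixed determinant, the
proof of Lemma \ref{lem:good} exhibits $IH^*(M(n,\Lambda))$ as a canonical
subquotient of $H^*(\cM(n,\Lambda))$. So the $n$-torsion of $\Jac^0X$ acts
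trivially on it. The quotient of $M(n,\Lambda)\times\Jac^0X$ by this group is
$M(n,d)$. Therefore
\[
 \ie(M(n,d))=(1+u)^g(1+v)^g\,\ie(M(n,\Lambda)),
\]
and the second formula of Theorem \ref{thm:main} also holds at the ends of
$J$.
\end{remark}

\end{document}
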